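\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{fact}[defn]{Fact}
\newtheorem{claim}[defn]{Claim}
\DeclareMathOperator{\gm}{Gm}
\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\otp}{otp}
\newcommand{\subs}{\subseteq}
\numberwithin{equation}{section}

\begin{document}
\title[A coloring theorem without walks]{Successors of singular cardinals: a coloring theorem without walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Eisworth and Shelah that turns winning strategies in the J\'onsson game below a singular cardinal $\mu$ into a strong coloring of the pairs from $\mu^+$. The proof needs only a scale and Fodor's Lemma, and it also applies when $\mu$ has countable cofinality.
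\end{abstract}
\maketitle

\section{Introduction}

This paper is about passing from colorings of finite sets below a singular cardinal to colorings of pairs at its successor. Eisworth and Shelah \cite[Theorem 1]{ES1} showed how to do this when the singular cardinal has uncountable cofinality. We give a much shorter argument, in which the cofinality plays no role.

Throughout, $\mu$ is singular, $\kappa=\cf(\mu)$, and $\lambda=\mu^+$. For sets of ordinals, $a<b$ means that each member of $a$ is below each member of $b$. A family $\mathcal T$ of nonempty members of $[\lambda]^{<\kappa}$ is {\em unbounded} if $\{\min a:a\in\mathcal T\}$ is unbounded in $\lambda$.

\begin{defn}
$\pr_1(\lambda,\lambda,\nu,\kappa)$ says that some $c:[\lambda]^2\to\nu$ has the following property: for every unbounded family $\mathcal T$ and every $\epsilon<\nu$, there are $a<b$ in $\mathcal T$ such that $c(\alpha,\beta)=\epsilon$ for all $\alpha\in a$ and $\beta\in b$.
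\end{defn}

The usual definition speaks of $\lambda$ pairwise disjoint sets, and is equivalent to this one. Indeed, such sets form an unbounded family, and every unbounded family contains a $<$-increasing $\lambda$-sequence of sets of a single order type.

The hypothesis of the theorem involves the following game from \cite{Sh413} and \cite{ES1}.

\begin{defn}
Let $\theta$ be a regular cardinal, $\nu$ a nonzero cardinal, and $\gamma$ an ordinal. The game $\gm^\omega[\theta,\nu,\gamma]$ has $\gamma$ rounds. In each round, Player~I presents a function $F:[\theta]^{<\omega}\to\nu$. Player~II must reply with an unbounded $B\subs\theta$, contained in all her earlier replies, such that $F$ does not map $[B]^{<\omega}$ onto $\nu$. Player~II wins if and only if she completes all $\gamma$ rounds.

We say that {\em Player~I wins below $\mu$ for $\nu$} if there is a $\gamma<\mu$ such that he has a winning strategy in $\gm^\omega[\theta,\nu,\gamma]$ for all sufficiently large regular $\theta<\mu$.
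\end{defn}

Theorem~\ref{main} says that $\pr_1(\lambda,\lambda,\kappa^*,\kappa)$ holds whenever $\kappa^*$ is the supremum of a $\kappa$-sequence of cardinals for which Player~I wins below $\mu$.

The only earlier proof known to us is the original one. It quotes a club-guessing theorem, builds a ladder system that swallows the guessing sequence, and performs two minimal walks, each halted by a comparison of scale functions. The color is read from the way two ladders interlace. Elementary submodels and a long analysis of iterated quantifiers are then needed to make both walks halt in the right places. Simpler treatments have since been given of the club-guessing theorem \cite{ES2}, and of a related theorem of Shelah that starts from a partition of $\lambda$ \cite{Enote}. Rinot \cite{R}, building on \cite{E1,E2}, proved that $\pr_1(\lambda,\lambda,\nu,\kappa)$ is equivalent to $\lambda\nrightarrow[\lambda]^2_\nu$. That reduction itself rests on walks and club guessing, and it leaves the task of extracting a finite set from a pair. We use none of these results.

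We keep the outline of \cite{ES1}: a pair $\alpha<\beta$ determines an ordinal $\rho$ and a finite set of gaps in a ladder on $\rho$, and a move of Player~I colors this set. There are two simplifications. First, $\rho$ is found by taking a single minimum, and one recursion produces both the sets needed for this and the moves of Player~I. Second, the gaps are located one at a time, each by its own small subset of $\alpha$. Each gap then costs one application of Fodor's Lemma, and nothing has to be synchronized. Walks, swallowing, elementary submodels and the quantifier analysis all disappear.

Beyond basic facts on clubs and stationary sets, we quote only the existence of scales. As usual, $f<^*g$ means that $f(i)<g(i)$ for all sufficiently large $i<\kappa$.

\begin{fact}[{Shelah \cite[Chapter II, \S1]{Shg}}]
There are a strictly increasing sequence $\langle\mu_i:i<\kappa\rangle$ of regular cardinals above $\kappa$ with supremum $\mu$, and a sequence $\langle f_\alpha:\alpha<\lambda\rangle$ that is increasing and cofinal in $(\prod_{i<\kappa}\mu_i,<^*)$.
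\end{fact}

Fix such a scale. Also write each $\alpha<\lambda$ as the union of a $\subs$-increasing sequence $\langle P_i(\alpha):i<\kappa\rangle$ with $|P_i(\alpha)|\leq\mu_i$. Since $\kappa$ is regular, for nonempty $a\in[\lambda]^{<\kappa}$ we have
\begin{equation}\label{catch}
x<\min a\ \Longrightarrow\ x\in\bigcap_{\alpha\in a}P_i(\alpha)\text{ for all sufficiently large }i<\kappa.
\end{equation}

\section{Club--guessing and the game}

In this section we use the strategies of Player~I to attach a coloring of finite sets to each limit ordinal below $\lambda$.

For each limit $\rho<\lambda$, fix a cofinal $e_\rho\subs\rho$ of order type $\cf(\rho)$, and put
\[
\pi_\rho(x)=\otp(e_\rho\cap x)\qquad(x<\rho).
\]
Then $\pi_\rho$ is a non-decreasing map of $\rho$ onto $\cf(\rho)$; it tells us which gap of $e_\rho$ contains $x$. For a club $E\subs\lambda$, define
\begin{align*}
B_\rho(E)&=\{\tau<\cf(\rho):\pi_\rho(\eta)=\pi_\rho(\zeta)=\tau\text{ for some $\eta<\zeta$ in $E\cap\rho$}\},\\
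E^*&=\{\rho<\lambda:\rho\text{ is a limit and }|E\cap(x,\rho)|=\mu\text{ for all }x<\rho\}.
\end{align*}
The set $E^*$ is again a club. If $\rho\in E^*$, then $\pi_\rho$ is not one-to-one on any tail of $E\cap\rho$, because $\cf(\rho)<\mu$. Thus
\begin{equation}\label{star}
\rho\in E^*\ \Longrightarrow\ B_\rho(E)\text{ is unbounded in }\cf(\rho).
\end{equation}

The next proof runs two known arguments at once. Playing the game against a decreasing sequence of clubs, with Player~II allowed to wait, comes from \cite[\S2]{ES1}. The two closure operations, and the way they are used, come from Shelah's club-guessing method; compare \cite[\S2]{ES2} and the off-center guessing of \cite{Eclub}.

\begin{claim}\label{guess}
Suppose Player~I wins below $\mu$ for $\nu$. Then there are sets $A_i(\beta)\subs\lambda$ (for $i<\kappa$, $\beta<\lambda$) and functions $F_\rho:[\cf(\rho)]^{<\omega}\to\nu$ (for limit $\rho<\lambda$) with the following property. For every club $E\subs\lambda$ and every unbounded family $\mathcal T$, there are $b\in\mathcal T$, $i<\kappa$, and a limit $\rho<\min b$ such that
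\begin{enumerate}
\item[(a)] for some $x<\rho$, we have $\min(A_i(\beta)\setminus\alpha)=\rho$ whenever $\beta\in b$ and $x<\alpha<\rho$;
\item[(b)] $B_\rho(E)$ is unbounded in $\cf(\rho)$;
\item[(c)] $F_\rho$ maps $[B_\rho(E)]^{<\omega}$ onto $\nu$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $\gamma<\mu$ and a regular $\sigma<\mu$, greater than $\kappa$ and $\gamma$, such that Player~I has a winning strategy in $\gm^\omega[\theta,\nu,\gamma]$ for every regular $\theta\in(\sigma,\mu)$. For each $\rho<\lambda$ with $\cf(\rho)>\sigma$ we conduct a play of $\gm^\omega[\cf(\rho),\nu,\gamma]$, {\em the play at $\rho$}, in which he follows such a strategy. Player~II can never complete $\gamma$ rounds of this play, so there is always a move of Player~I awaiting her reply.

Suppose the claim fails. We choose decreasing clubs $E_\xi$ and unbounded families $\mathcal T_\xi$ by recursion on $\xi<\sigma$. At stage $\xi$, for $i<\kappa$ and $Y\subs\lambda$, let $\cl^\xi_i(Y)$ be the least set $Z\supseteq Y$ such that for all $z\in Z$,
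\begin{enumerate}
\item[(i)] $\sup(E^*_{\xi'}\cap z)\in Z$ for every $\xi'<\xi$, and
\item[(ii)] $e_z\subs Z$ if $z$ is a limit ordinal with $\cf(z)\leq\mu_i$.
\end{enumerate}
This set increases with $\xi$ and with $Y$, and it has size at most $\mu_i$ provided that $|Y|,\sigma\leq\mu_i$. Put $A^\xi_i(\beta)=\cl^\xi_i(P_i(\beta))$. Let $F^\xi_\rho$ be the move now awaiting a reply in the play at $\rho$, or the zero function if $\cf(\rho)\leq\sigma$.

These objects do not witness the claim, so let $(E_\xi,\mathcal T_\xi)$ be a counterexample. It remains one if we shrink the club, so we may take $E_\xi\subs E_{\xi'}$ for all $\xi'<\xi$. In the play at each $\rho$, Player~II now replies with $B_\rho(E_\xi)$ if this is legal; otherwise that play is left as it stands. This completes stage $\xi$.

Let $D$ be the club $\bigcap_{\xi<\sigma}E^*_\xi$, and fix $\delta<\lambda$ with $|D\cap\delta|=\mu$. For each $\xi$, pick $b_\xi\in\mathcal T_\xi$ with $\delta<\min b_\xi$. Since $\sigma$ is regular and greater than $\kappa$, (\ref{catch}) gives a single $i<\kappa$ with $\mu_i\geq\sigma$ for which
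\[
X=\{\xi<\sigma:\delta\in P_i(\beta)\text{ for all }\beta\in b_\xi\}
\]
is unbounded in $\sigma$. The set $C=\bigcup_{\xi<\sigma}\cl^\xi_i(\{\delta\})$ has size at most $\mu_i$, so we can choose $y\in (D\cap\delta)\setminus C$. Let $\rho=\min(C\setminus y)$. Then
\[
y<\rho\leq\delta\quad\text{and}\quad C\cap[y,\rho)=\emptyset.
\]
For each $\xi<\sigma$, the ordinal $\sup(E^*_\xi\cap\rho)$ lies in $[y,\rho]$, and by (i) it belongs to $C$. It therefore equals $\rho$. So $\rho$ is a limit ordinal belonging to every $E^*_\xi$. Since $e_\rho$ meets $[y,\rho)$, clause (ii) shows that $\cf(\rho)>\mu_i\geq\sigma$.

Consider any $\xi\in X$ large enough that $\rho\in\cl^\xi_i(\{\delta\})$. Each of the sets $A^\xi_i(\beta)$, for $\beta\in b_\xi$, contains $\rho$. Their union has size at most $\mu_i<\cf(\rho)$, so its intersection with $\rho$ is bounded in $\rho$. Hence $b_\xi$, $i$ and $\rho$ satisfy (a) for the objects of stage $\xi$. They satisfy (b) by (\ref{star}). As $(E_\xi,\mathcal T_\xi)$ is a counterexample, (c) must fail. Since the clubs decrease, it follows that $B_\rho(E_\xi)$ was a legal reply to $F^\xi_\rho$.

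Thus Player~II replied $\sigma$ times in the play at $\rho$. This is impossible, as $\sigma>\gamma$.
\end{proof}

\section{Defining the coloring}

We can now state the theorem and give the coloring. One claim needed in the verification is left to the next section.

\begin{thm}\label{main}
Let $\mu$ be singular, $\kappa=\cf(\mu)$, and $\lambda=\mu^+$. Let $\langle\kappa_k:k<\kappa\rangle$ be a sequence of nonzero cardinals with supremum $\kappa^*\leq\mu$, and suppose that Player~I wins below $\mu$ for each $\kappa_k$. Then $\pr_1(\lambda,\lambda,\kappa^*,\kappa)$ holds.
\end{thm}

Theorem 1 of \cite{ES1} is the case in which $\kappa$ is uncountable, the sequence is non-decreasing, and the length of the game does not depend on $k$.

For each $k<\kappa$, let $A^k_i(\beta)$ and $F^k_\rho$ be given by Claim~\ref{guess} for $\nu=\kappa_k$. Fix $h:\kappa\to{}^{<\omega}\kappa$ taking every value unboundedly often. For $\alpha<\beta<\lambda$, let
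\[
d(\alpha,\beta)=h\bigl(\max\{j<\kappa:f_\alpha(j)>f_\beta(j)\}\bigr)
\]
if the maximum exists, and let $d(\alpha,\beta)$ be the empty sequence otherwise. As in \cite{ES1,E1,R}, this value supplies the parameters for computing the color. If $d(\alpha,\beta)=\langle k,i,j_0,\dots,j_{n-1}\rangle$, we compute in turn
\begin{align}
\rho&=\min(A^k_i(\beta)\setminus\alpha),\label{c1}\\
\tau_n&=\pi_\rho(\alpha),\label{c2}\\
\tau_\ell&=\max\bigl(\pi_\rho[P_{j_\ell}(\alpha)]\cap\tau_{\ell+1}\bigr)\qquad(\ell=n-1,\dots,0),\label{c3}
\end{align}
and we set
\[
c(\alpha,\beta)=F^k_\rho(\{\tau_\ell:\ell<n\}).
\]
If any step is undefined, the color is $0$.

The following claim describes the configurations that we need. It does not involve the game.

\begin{claim}\label{place}
For every unbounded family $\mathcal T$ there is a club $E\subs\lambda$ with the following property. Suppose that $k,i<\kappa$, that
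\[
\eta_0<\zeta_0<\dots<\eta_n<\zeta_n
\]
are in $E$, and that $b\in\mathcal T$ satisfies $\zeta_n<\min b$. Then there are $a\in\mathcal T$ and $j_0,\dots,j_{n-1}<\kappa$ such that for all $\alpha\in a$ and $\beta\in b$,
\begin{enumerate}
\item $\eta_n<\alpha<\zeta_n$;
\item $\eta_\ell\in P_{j_\ell}(\alpha)$ and $P_{j_\ell}(\alpha)\cap\eta_{\ell+1}\subs\zeta_\ell$ for all $\ell<n$;
\item $d(\alpha,\beta)=\langle k,i,j_0,\dots,j_{n-1}\rangle$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Theorem~\ref{main} from Claim~\ref{place}]
Let $\mathcal T$ be unbounded and let $\epsilon<\kappa^*$. Fix $k$ with $\epsilon<\kappa_k$, and let $E$ be the club of Claim~\ref{place}. Take $b$, $i$, $\rho$ and $x$ satisfying (a)--(c) of Claim~\ref{guess} for $E$, $\mathcal T$, and the objects with superscript $k$.

By (c), there are $\tau_0<\dots<\tau_{n-1}$ in $B_\rho(E)$ with $F^k_\rho(\{\tau_\ell:\ell<n\})=\epsilon$. By (b), there is a $\tau_n\in B_\rho(E)$ above all of these and above $\pi_\rho(x)$. For each $\ell\leq n$, choose $\eta_\ell<\zeta_\ell$ in $E\cap\rho$ with
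\[
\pi_\rho(\eta_\ell)=\pi_\rho(\zeta_\ell)=\tau_\ell.
\]
As $\pi_\rho$ is non-decreasing, we have $\eta_0<\zeta_0<\dots<\eta_n<\zeta_n<\rho<\min b$ and $x<\eta_n$. Let $a$ and $j_0,\dots,j_{n-1}$ be given by Claim~\ref{place}. Then $a<b$.

Fix $\alpha\in a$ and $\beta\in b$. By (3), the computation of $c(\alpha,\beta)$ uses our parameters $k,i,j_0,\dots,j_{n-1}$. By (1) and (a), step (\ref{c1}) returns our $\rho$, and by (1), step (\ref{c2}) returns our $\tau_n$. Now let $\ell<n$. Since $\eta_\ell\in P_{j_\ell}(\alpha)$, we have
\[
\tau_\ell\in\pi_\rho[P_{j_\ell}(\alpha)]\cap\tau_{\ell+1}.
\]
If $z\in P_{j_\ell}(\alpha)$ and $\pi_\rho(z)<\tau_{\ell+1}$, then $z<\eta_{\ell+1}$, so $z<\zeta_\ell$ by (2), and so $\pi_\rho(z)\leq\tau_\ell$. Hence step (\ref{c3}) returns our $\tau_{n-1},\dots,\tau_0$ in turn, and $c(\alpha,\beta)=\epsilon$.
\end{proof}

\section{Finding the lower set}

It remains to prove Claim~\ref{place}. We treat requirements (2) and (3) separately. For (2), we use the pressing-down argument familiar from the $\Delta$-system lemma.

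\begin{claim}\label{fodor}
Let $\mathcal A$ be an unbounded family and let $\eta<\lambda$. There are $j<\kappa$ and $r<\lambda$ such that for every $\eta'<\lambda$, the sets $a\in\mathcal A$ satisfying
\begin{equation}\label{thin}
(\forall\alpha\in a)\bigl[\,\eta'<\alpha,\ \ \eta\in P_j(\alpha),\ \text{ and }\ P_j(\alpha)\cap\eta'\subs r\,\bigr]
\end{equation}
form an unbounded family.
\end{claim}

\begin{proof}
By (\ref{catch}) and the regularity of $\lambda$, there is a $j<\kappa$ for which
\[
\mathcal A'=\{a\in\mathcal A:\eta\in P_j(\alpha)\text{ for all }\alpha\in a\}
\]
is unbounded. For each $\zeta<\lambda$ of cofinality $\mu_j^+$, pick $a_\zeta\in\mathcal A'$ with $\zeta<\min a_\zeta$. The set $\zeta\cap\bigcup_{\alpha\in a_\zeta}P_j(\alpha)$ has size at most $\mu_j$, so it is a subset of some $r_\zeta<\zeta$. By Fodor's Lemma, $r_\zeta$ has a constant value $r$ on a stationary set. For every $\zeta>\eta'$ in this set, $a_\zeta$ satisfies (\ref{thin}).
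\end{proof}

For (3), we use Shelah's argument for $\pr_1(\lambda,\lambda,\kappa,\kappa)$ \cite[Chapter II, Conclusion 4.1]{Shg}. As in \cite{Enote}, the upper set is held fixed while we look for the lower one.

\begin{claim}\label{scale}
For every unbounded family $\mathcal A$ there is an $s<\lambda$ such that whenever $b\in[\lambda\setminus s]^{<\kappa}$ and $p\in{}^{<\omega}\kappa$, some $a\in\mathcal A$ with $a\subs s$ satisfies $d(\alpha,\beta)=p$ for all $\alpha\in a$ and $\beta\in b$.
\end{claim}

\begin{proof}
For $a\in\mathcal A$, let $m_a(j)=\min\{f_\alpha(j):\alpha\in a\}$. Since $|a|<\kappa$, the function $m_a$ eventually agrees with $f_{\min a}$. So the functions $m_a$ are cofinal in $(\prod_{j<\kappa}\mu_j,<^*)$. It follows that
\[
J=\bigl\{j<\kappa:\sup\{m_a(j):a\in\mathcal A\}=\mu_j\bigr\}
\]
contains a tail of $\kappa$. Otherwise, a member of the product taking these suprema as its values outside $J$ would be dominated by no $m_a$.

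For $j\in J$, choose $\mathcal A_j\subs\mathcal A$ of size $\mu_j$ with $\sup\{m_a(j):a\in\mathcal A_j\}=\mu_j$, and let $U_j=\bigcup\mathcal A_j$. Define
\[
g(i)=\sup\{f_\alpha(i):\alpha\in U_j\text{ for some }j\in J\cap i\}.
\]
Then $g(i)<\mu_i$, because $\mu_i$ is regular, $i<\mu_i$, and $|U_j|<\mu_i$ for $j\in J\cap i$. Choose $s<\lambda$ such that $g<^*f_s$ and $U_j\subs s$ for all $j\in J$.

Let $b$ and $p$ be given. Since $|b|<\kappa$, there is a $j\in J$ with $h(j)=p$ so large that $g(i)<f_\beta(i)$ for all $\beta\in b$ and $i>j$. Choose $a\in\mathcal A_j$ with $m_a(j)>\sup\{f_\beta(j):\beta\in b\}$. For $\alpha\in a$ and $\beta\in b$ we have $f_\alpha(j)>f_\beta(j)$, while $f_\alpha(i)\leq g(i)<f_\beta(i)$ for all $i>j$. Hence $d(\alpha,\beta)=h(j)=p$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{place}]
We define an unbounded family $\mathcal T_u\subs\mathcal T$ for each nonempty finite sequence $u$ of ordinals below $\lambda$. Start with
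\[
\mathcal T_{\langle\eta\rangle}=\{a\in\mathcal T:\eta<\min a\}.
\]
Given $\mathcal T_u$, apply Claim~\ref{fodor} to $\mathcal T_u$ and the last term of $u$, obtaining $j(u)$ and $r(u)$. For each $\eta'<\lambda$, let $\mathcal T_{u^\frown\langle\eta'\rangle}$ be the subfamily of $\mathcal T_u$ defined by (\ref{thin}). Also let $s(u)$ be the ordinal that Claim~\ref{scale} provides for $\mathcal T_u$. Let $E$ be the club of those $\zeta<\lambda$ such that $r(u),s(u)<\zeta$ whenever all terms of $u$ are below $\zeta$.

Now suppose we are given $k$, $i$, $b$, and the $\eta_\ell$ and $\zeta_\ell$. For $\ell\leq n$, put $u_\ell=\langle\eta_0,\dots,\eta_\ell\rangle$ and $j_\ell=j(u_\ell)$. Since $s(u_n)<\zeta_n<\min b$, Claim~\ref{scale} gives an $a\in\mathcal T_{u_n}$ with $a\subs\zeta_n$ that satisfies (3). Members of $\mathcal T_{u_n}$ lie above $\eta_n$, so (1) holds. Finally, for $\ell<n$ we have $a\in\mathcal T_{u_{\ell+1}}$ and $r(u_\ell)<\zeta_\ell$, which gives (2).
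\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Conclusions}

We finish by deriving the principal application in \cite{ES1}, again with no restriction on the cofinality. Results of this kind for countable cofinality are announced at the end of \cite{ES1}, and tools for that case are developed in \cite{ES2,Eclub}, but we have not seen that case of Theorem~\ref{main} or Theorem~\ref{jonsson} in print.

A cardinal $\theta$ fails to be {\em J\'onsson} when some $F:[\theta]^{<\omega}\to\theta$ maps $[B]^{<\omega}$ onto $\theta$ for every $B\in[\theta]^\theta$.

\begin{thm}\label{jonsson}
Let $\mu$ be singular, and suppose the regular J\'onsson cardinals below $\mu$ are bounded in $\mu$. Then $\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$ holds.
\end{thm}

\begin{proof}
Suppose $\theta\geq\mu_k$ is regular and not J\'onsson. Player~I wins $\gm^\omega[\theta,\mu_k,1]$ by presenting a witnessing function with its values $\geq\mu_k$ changed to $0$. So Theorem~\ref{main}, with $\kappa_k=\mu_k$, gives $\pr_1(\lambda,\lambda,\mu,\kappa)$. The next claim finishes the proof.
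\end{proof}

This last implication is known \cite{E2}. We include a proof, following the idea of \cite[\S5]{ES1}, since Claim~\ref{guess} makes it short.

\begin{claim}
$\pr_1(\lambda,\lambda,\mu,\kappa)$ implies $\pr_1(\lambda,\lambda,\lambda,\kappa)$.
\end{claim}

\begin{proof}
Regard the given coloring as a map $c:[\lambda]^2\to\kappa\times\mu$. Player~I trivially wins below $\mu$ for $\nu=1$, so let $A_i(\beta)$ be as in Claim~\ref{guess} for this $\nu$. Fix surjections $g_\rho:\mu\to\rho$ for $0<\rho<\lambda$. For $\alpha<\beta$ with $c(\alpha,\beta)=(i,\epsilon)$, put
\[
c'(\alpha,\beta)=g_\rho(\epsilon),\quad\text{where }\rho=\min(A_i(\beta)\setminus\alpha),
\]
or $c'(\alpha,\beta)=0$ if this is undefined.

Let $\mathcal T$ be unbounded and let $\Upsilon<\lambda$. Clause (b) of Claim~\ref{guess} implies $\rho\in E$. So there are stationarily many $\rho>\Upsilon$ for which clause (a) holds with some $b_\rho\in\mathcal T$ lying above $\rho$, some $i_\rho<\kappa$, and some $x_\rho<\rho$. For each of them, pick $\epsilon_\rho<\mu$ with $g_\rho(\epsilon_\rho)=\Upsilon$. By Fodor's Lemma, $(i_\rho,x_\rho,\epsilon_\rho)$ has a constant value $(i,x,\epsilon)$ on a stationary set $S$.

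Apply the property of $c$ to the unbounded family $\{\{\rho\}\cup b_\rho:\rho\in S\}$. We obtain $\rho'<\rho$ in $S$ such that $b_{\rho'}\subs\rho$ and $c$ is constantly $(i,\epsilon)$ on $b_{\rho'}\times b_\rho$. For $\alpha\in b_{\rho'}$ and $\beta\in b_\rho$ we have $x<\rho'<\alpha<\rho<\beta$. Therefore $\min(A_i(\beta)\setminus\alpha)=\rho$, and $c'(\alpha,\beta)=g_\rho(\epsilon)=\Upsilon$.
\end{proof}

\end{document}
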